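\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\git}{/\!\!/}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\Gm}{{\mathbb G}_m}
\newcommand{\pr}{{\rm pr}}

\begin{document}

\baselineskip=15.5pt

\title[Fundamental group schemes of a GIT quotient]{Fundamental group
schemes of a geometric invariant theoretic quotient}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let a connected reductive group $G$ act on a polarized smooth projective
variety $M$ over an algebraically closed field of characteristic $p$, with
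nonempty GIT quotient $M\git G$. We prove that $M\dasharrow M\git G$ induces an
isomorphism of $S$--fundamental group schemes, or of Nori fundamental group
schemes, for every such $M$ if and only if $p=0$ or $G$ is a torus.

For $p>0$ the kernel is always killed by a power of Frobenius. If $G$ is not a
torus, every finite connected group scheme is a quotient of such a kernel. We
also give conditions on the stabilizers, and on $p$, under which the kernel
vanishes.
\end{abstract}

\maketitle

\section{Introduction}

Fix an algebraically closed field $k$ of characteristic $p\geq 0$ and a
connected reductive group $G$ over it. By a \emph{$G$--pair} we mean an
irreducible smooth projective $G$--variety $M$ together with an ample
$G$--linearized line bundle $\cL$ whose semistable locus $M^{ss}$ is nonempty.
We write $\beta: M^{ss}\to X=M\git G$ for the GIT quotient and
$r: M\dasharrow X$ for the corresponding rational map. There are induced
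homomorphisms
$$
h^S\,:\,\pi^S(M)\,\longrightarrow\,\pi^S(X)\, ,\qquad
h^N\,:\,\pi^N(M)\,\longrightarrow\,\pi^N(X)
$$
of $S$--fundamental group schemes \cite{La1} and of Nori fundamental group
schemes \cite{No}. The base point is taken in $M^{ss}$ and is omitted from the
notation.

Biswas, Hogadi and Parameswaran showed that $r$ induces an isomorphism of
\'etale fundamental groups \cite{BHP}. These are the maximal pro-\'etale
quotients of the group schemes above. Our main result decides how far their
theorem extends (see Theorems \ref{thm1}, \ref{thm3} and \ref{thm4}).

\begin{theorem}\label{thmA}
Let $G$ be a connected reductive group over $k$.
\begin{enumerate}
\item The homomorphism $h^S$ is an isomorphism for every $G$--pair if and only
if $p=0$ or $G$ is a torus. The same holds for $h^N$.

\item If $p>0$, then for every $G$--pair the homomorphisms $h^S$ and $h^N$ are
faithfully flat, and their kernels are killed by a power of Frobenius.

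\item Suppose that $p>0$ and $G$ is not a torus. For every finite connected
group scheme $\Gamma$ there is a $G$--pair such that $\Gamma$ is a quotient of
both $\ker h^S$ and $\ker h^N$. One may require either that $X$ is an abelian
surface, or that every semistable point has a finite stabilizer.
\end{enumerate}
\end{theorem}

Thus, in the situation of (3), the finite type quotients of the kernels are
exactly the finite connected group schemes.

For many $G$--pairs the kernel does vanish. Given $x\in M(k)$, let $G_x$ be its
scheme-theoretic stabilizer and $\cN_x$ the normal space at $x$ to its orbit.
The following is proved in Theorems \ref{thm1} and \ref{thm2}.

\begin{theorem}\label{thmB}
Both $h^S$ and $h^N$ are isomorphisms in each of the following cases.
\begin{enumerate}
\item For every $x$ whose orbit is closed in $M^{ss}$, either $G_x$ is linearly
reductive, or $G_x$ is smooth and $H^1(G_x,\,{\rm Sym}^n\cN_x^*)=0$ for all
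$n\geq 1$.

\item $M$ is a $G$--stable subvariety of $\PP({\mathbb V}\otimes k)$, where
$\mathbb V$ is a representation of the split form of $G$ on a free
$\mathbb Z$--module of finite rank, and $p$ exceeds a bound depending only on
that form and on $\mathbb V$.
\end{enumerate}
\end{theorem}

The closest earlier work is that of Paul \cite{Pa}. Building on Hogadi and
Mehta \cite{HM}, he constructed $h^S$, proved that it is faithfully flat, and
proved by nonabelian Hodge theory that it is an isomorphism when $p=0$
\cite[Theorems 1.1, 1.2]{Pa}. He left open whether it is an isomorphism when
$p>0$ \cite[\S~1.2]{Pa}; Theorem \ref{thmA} answers this question. The plan of
first lifting the action and then descending is taken from \cite{BHP}. The
sources of the other methods are indicated where they are used.

\section{Lifting the action to a numerically flat bundle}

Varieties are reduced and irreducible, and $F$ is the absolute Frobenius when
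$p>0$. A vector bundle on a projective variety $Y$ is \emph{numerically flat}
if it and its dual are nef. This can be tested after pulling back by a
surjective morphism of projective varieties. Such bundles form a Tannakian
category $\cC(Y)$ with group scheme $\pi^S(Y)$. The essentially finite bundles
form the subcategory attached to the maximal profinite quotient $\pi^N(Y)$
(see \cite[\S~1.2, \S~6]{La1}). Since fiber functors are faithful, two morphisms
in $\cC(Y)$ that agree at one point are equal. We call this \emph{rigidity}.

\begin{lemma}\label{lem1}
Let $f: W\to Y$ be a surjective morphism of projective varieties, with $W$
normal, $Y$ smooth and $k(W)/k(Y)$ purely transcendental. Then
$f^*:\cC(Y)\to\cC(W)$ is an equivalence.
\end{lemma}

\begin{proof}
For birational $f$ this is \cite[Proposition 2.8]{Pa}, whose proof for $p>0$ is
that of \cite[Theorem 1.2]{HM}. For $W=Y\times\PP^d$ it holds because
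$\pi^S(\PP^d)$ is trivial \cite[Proposition 8.2]{La1} and $\pi^S$ commutes with
products \cite[Theorem 4.1]{La2}. In general, choose a normal projective $W'$
with birational $Y$--morphisms to $W$ and to $Y\times\PP^d$. Then
$\cC(Y)\to\cC(W')$ is an equivalence, and $\cC(W)\to\cC(W')$ is fully faithful
because $W$ is normal.
\end{proof}

Let $M'$ be the normalized graph of $r$, with projections $\sigma: M'\to M$ and
$r': M'\to X$. By Lemma \ref{lem1}, the formula $\sigma^*(r^*V)=r'^*V$ defines
an exact tensor functor $r^*:\cC(X)\to\cC(M)$, and this gives $h^S$ and $h^N$.
The same definition applies to any rational map from a smooth projective variety
to a projective variety, and it respects composition
\cite[Theorem 2.9, Corollary 2.10]{Pa}.

Let $\pr,\theta: G\times M\to M$ be the projection and the action. Fix a normal
projective compactification $W$ of $G\times M$ to which both extend.

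\begin{proposition}\label{prop1}
Every $E\in\cC(M)$ has a unique $G$--linearization $\phi:\pr^*E\to\theta^*E$
that extends to an isomorphism over $W$. All morphisms in $\cC(M)$ are
equivariant, and for $p>0$ the linearization of $F^*E$ is $F^*\phi$. If
$E=r^*V$, then over $M^{ss}$ the linearization is the natural one of
$\beta^*V$.
\end{proposition}

\begin{proof}
The variety $G$ is rational, so Lemma \ref{lem1} gives
$\theta^*E\cong\pr^*E'$ on $W$ for some $E'\in\cC(M)$. Restriction to
$\{e\}\times M$ identifies $E'$ with $E$. Hence there is an isomorphism $\phi$
over $W$ which is the identity on $\{e\}\times M$. It is unique by rigidity.

Each remaining assertion is an equality of two morphisms of numerically flat
bundles that agree at a point, so it too follows from rigidity. For morphisms in
$\cC(M)$ and for $F^*E$ we work on $W$. For the cocycle condition we use a
projective compactification of $G\times G\times M$ to which the three maps
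$(g_2,x)$, $(g_1,g_2x)$, $(g_1g_2,x)$ with values in $W$ extend. For the last
assertion we use a projective compactification of $G\times M^{ss}$ to which the
inclusion in $W$ and the two maps $\pr,\theta$ with values in $M'$ extend.
\end{proof}

From now on, objects of $\cC(M)$ carry this linearization.

\begin{lemma}\label{lem2}
Let $E\in\cC(M)$ and $x\in M(k)$. Then $G_x(k)$ acts trivially on $E_x$. If
$G_x$ is smooth or linearly reductive, the group scheme $G_x$ acts trivially.
\end{lemma}

\begin{proof}
Let $B$ be a Borel subgroup. By a theorem of Rosenlicht, the orbit $Bx$ is a
product of affine lines and punctured affine lines \cite[Theorem 1]{Br}. So $E$
is trivial on the normalization $Y$ of $\overline{Bx}$, by Lemma \ref{lem1}.
Choose the trivialization $E_x\otimes\cO_Y\cong E|_Y$ that is the identity at
$x$. Take a projective compactification of $B$ to which
$b\mapsto (b,x)\in W$ and $b\mapsto bx\in Y$ extend. On it, the pullbacks of
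$\phi$ and of this trivialization agree at $e$, hence everywhere. Therefore the
group scheme $B\cap G_x$ acts trivially on $E_x$.

Every element of $G(k)$ lies in a Borel subgroup. This settles the assertions
about $G_x(k)$ and about smooth $G_x$. Suppose that $p>0$ and $G_x$ is linearly
reductive. Then $G_x^0$ is diagonalizable \cite[IV, \S~3, 3.6]{DG}, so the
identity component $H$ of its centralizer in $G$ is smooth. Being central in
$H$, the group scheme $G_x^0$ lies in a Cartan subgroup of $H$, and hence in a
Borel subgroup of $G$. Finally, $G_x=G_x^0\cdot G_x(k)$.
\end{proof}

\section{Fundamental group scheme of the quotient}

Recall that a good quotient $N\to N\git G$ sends closed $G$--stable subsets to
closed subsets, and that $N_1\git G\to N\git G$ is finite and injective for a
closed $G$--stable subscheme $N_1$ \cite[Appendix 1.C]{MFK}. We say that an
equivariant vector bundle on $N$ \emph{descends} if it is equivariantly
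isomorphic to the pullback of a vector bundle on $N\git G$. This means that,
locally over $N\git G$, it is generated by invariant sections. It is enough to
check generation at one point of each closed orbit.

\begin{proposition}\label{prop2}
A bundle $E\in\cC(M)$ lies in the essential image of $r^*$ if and only if
$E|_{M^{ss}}$ descends.
\end{proposition}

\begin{proof}
Necessity is contained in Proposition \ref{prop1}. Conversely, let
$\psi: E|_{M^{ss}}\to\beta^*V$ be an equivariant isomorphism. It suffices to
extend $\psi$ to an isomorphism $\sigma^*E\to r'^*V$ on $M'$. Indeed, $V$ is
then numerically flat because $r'$ is surjective. As $M'$ is normal, we need
only show that $\psi$ and $\psi^{-1}$ have no poles along any morphism
$f: C\to M'$ from a smooth projective curve with
$C^\circ:=f^{-1}(M^{ss})$ nonempty.

Take $c\in C\setminus C^\circ$. Let $\Sigma\subset M^{ss}\times C$ be the closure
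of the set of points $(gf(t),t)$ with $(g,t)\in G\times C^\circ$. Its image in
$X\times C$ is closed, so it is the graph of $r'f$. Thus $\Sigma$ has a point
over $c$, and this point is a limit along a curve in $G\times C^\circ$. In other
words, there are a finite morphism $\nu: C'\to C$ of smooth projective curves, a
point $c'$ over $c$ and an element $g\in G(k(C'))$ such that the morphism
$$
f_1\,:=\,g\cdot(\sigma f\nu)\,:\,C'\,\longrightarrow\, M
$$
sends $c'$ into $M^{ss}$. The pair $(g,\sigma f\nu)$ extends to a morphism
$C'\to W$. Hence $\phi$ gives an isomorphism $(\sigma f\nu)^*E\to f_1^*E$ on all
of $C'$. By equivariance, $(f\nu)^*\psi$ is this isomorphism followed by
$f_1^*\psi$. So it is an isomorphism near $c'$.
\end{proof}

The first assertion below is \cite[Theorem 1.1]{Pa}.

\begin{corollary}\label{cor1}
The homomorphism $h^S$ is faithfully flat. So are $h^N$ and the natural
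homomorphism $\ker h^S\to\ker h^N$.
\end{corollary}

\begin{proof}
The functor $r^*$ is fully faithful because morphisms in $\cC(M)$ are
equivariant. By Proposition \ref{prop2} its essential image is closed under
quotients, hence under subobjects. So $h^S$ is faithfully flat
\cite[Proposition 2.21]{DM}, and therefore so is $h^N$. The quotient of
$\pi^N(M)$ by the image of $\ker h^S$ is a profinite quotient of $\pi^S(X)$
dominating $\pi^N(X)$. Hence it equals $\pi^N(X)$.
\end{proof}

The next proof is a variant of Kempf's descent lemma; see
\cite[Theorem 10.3]{Al} for the linearly reductive version of that lemma.

\begin{theorem}\label{thm1}
Under hypothesis {\rm (1)} of Theorem \ref{thmB}, both $h^S$ and $h^N$ are
isomorphisms. In particular this is so if $p=0$ or $G$ is a torus.
\end{theorem}

\begin{proof}
Take $E\in\cC(M)$ and a point $x$ whose orbit is closed in $M^{ss}$. Let
${\rm Spec}\,R$ be the inverse image of an affine neighborhood of $\beta(x)$,
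let $I\subset R$ be the ideal of the orbit, and let $P$ be the $R$--module of
sections of $E$. By Lemma \ref{lem2} we have $(P/IP)^G=E_x$. By Proposition
\ref{prop2} and Corollary \ref{cor1}, it suffices to show that the connecting
map
$$
\delta\,:\,(P/IP)^G\,\longrightarrow\, H^1(G,\,IP)
$$
is zero. The orbit $G/G_x$ is affine, so Shapiro's lemma gives
$$
H^1(G,\,I^nP/I^{n+1}P)\,=\,H^1(G_x,\,{\rm Sym}^n\cN_x^*)\otimes E_x\,=\,0
\qquad (n\geq 1)\, .
$$
Hence $H^1(G,I^nP)\to H^1(G,IP)$ is surjective for all $n\geq 1$.

The cohomology ring of $G$ with coefficients in a finitely generated commutative
$G$--algebra is finitely generated \cite[Theorem 1.1]{TK}. Apply this to the
square-zero extension of $\bigoplus_{n\geq 0}I^n$ by $\bigoplus_{n\geq 1}I^nP$.
We find that $\bigoplus_{n\geq 1}H^1(G,I^nP)$ is a finite module over
$\bigoplus_{n\geq 0}(I^n)^G$. For $n$ larger than the degrees of its
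generators, the image of $H^1(G,I^nP)$ lies in $I^G\cdot H^1(G,IP)$. So the
finite $R^G$--module $H^1(G,IP)$ equals $I^G\cdot H^1(G,IP)$, and it is killed
by an element of $1+I^G$. Such an element acts as the identity on $(P/IP)^G$.
Thus $\delta=0$.

If $G$ is a torus, all stabilizers are diagonalizable. If $p=0$, the stabilizer
of an affine orbit is reductive \cite{Ri}. This gives the last assertion.
\end{proof}

\begin{theorem}\label{thm2}
Let $\mathbb V$ be a representation, free of finite rank, of a split reductive
group scheme $G_{\mathbb Z}$. There is an integer $p_0$ such that, if $p>p_0$
and $G=G_{\mathbb Z}\otimes k$, then $h^S$ and $h^N$ are isomorphisms for every
$G$--pair in which $M$ is a $G$--stable subvariety of
$\PP({\mathbb V}\otimes k)$.
\end{theorem}

\begin{proof}
The stabilizer group scheme over $\PP({\mathbb V})$ is of finite type. The set
of points where its fiber is not smooth is constructible and has no point of
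characteristic zero. Also, the number of components of its geometric fibers is
bounded. So for large $p$ every $G_x$ is smooth with fewer than $p$ components.

Let the orbit of $x$ be closed in $M^{ss}$. Then $H=G_x^0$ is reductive
\cite{Ri}. After translating $x$, a maximal torus $T_H$ of $H$ lies in a fixed
split maximal torus $T$ of $G$. It is the largest subtorus of $T$ fixing $x$,
so it is determined by the set of weights of $\mathbb V$ occurring in $x$. The
roots of $H$ are restrictions of roots of $G$. The weights of $\cN_x$ are
restrictions of differences of weights of $\mathbb V$. A fixed Weyl invariant
inner product on the cocharacters of $T$ restricts to one on those of $T_H$
that is invariant under the Weyl group of $H$. Hence the coroots of $H$ are
determined by its roots. All these data therefore range over a finite set
independent of $k$, $M$ and $x$.

For large $p$, it follows that all dominant weights of $\bigwedge^i\cN_x^*$ lie
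in the lowest alcove of $H$. These modules then have good filtrations
\cite[II.5.6]{Ja}. We now argue as in \cite{AJ}. The class of modules with a
good filtration is closed under tensor products and under cokernels of
injections, and its members have no higher cohomology
\cite[II.4.16, II.4.17, II.4.21]{Ja}. The Koszul complex shows, by induction on
$n$, that ${\rm Sym}^n\cN_x^*$ is in this class. As $G_x/H$ has order prime to
$p$, Theorem \ref{thm1} applies.
\end{proof}

\section{The kernel in positive characteristic}

For the rest of the paper $p>0$. In this section we follow the method by which
Bhatt and Scholze descend vector bundles on perfect schemes \cite[\S~4]{BS},
keeping track of the powers of Frobenius that are used.

\begin{lemma}\label{lem3}
Let $f: Y'\to Y$ be a proper surjective morphism of $k$--schemes of finite type.
There is an integer $m$ with the following property. Let $E$ be a vector bundle
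on an open subset of $Y$, and let $s$ be a section of $f^*E$ whose value at a
closed point $y'$ depends only on $f(y')$. Then $F^{m*}E$ has a section whose
pullback agrees with $F^{m*}s$ at all closed points.
\end{lemma}

\begin{proof}
The functions on $Y'_{\rm red}$ whose two pullbacks to
$(Y'\times_YY')_{\rm red}$ agree form a coherent $\cO_Y$--algebra $\mathcal B$.
The morphism ${\rm Spec}\,{\mathcal B}\to Y$ is finite and bijective. Hence
there is a ring homomorphism $\Phi:{\mathcal B}\to\cO_Y$ whose composites with
$\cO_Y\to\mathcal B$, in both orders, are $p^m$--th power maps for some $m$
\cite[Proposition 6.6]{Ko}. In a local frame $s=\sum b_ie_i$ with
$b_i\in\mathcal B$. The sections $\sum\Phi(b_i)F^{m*}e_i$ glue.
\end{proof}

Let $N$ be a reduced affine $G$--scheme of finite type, and put $Y=N\git G$.
Call an equivariant vector bundle $E$ on $N$ \emph{admissible} if $G_x(k)$ acts
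trivially on $E_x$ for all $x\in N(k)$. This says that the linearization is the
identity on the reduced stabilizer scheme, so it persists over algebraically
closed extensions of $k$.

\begin{lemma}\label{lem4}
There is an integer $m$ such that, for every admissible $E$, the bundle
$F^{m*}E$ has a descent datum for $N\to Y$ whose value at each closed point
$(x,gx)$ is the action of $g$.
\end{lemma}

\begin{proof}
Let $\kappa: E\to E\git G$ be the quotient of the total space. For $x\in N(k)$
there is a cocharacter $\lambda$ such that $x_0=\lim_{t\to 0}\lambda(t)x$ exists
and has a closed orbit \cite[Theorem 1.4]{Ke}. The pullback of $E$ to
${\mathbb A}^1$ is a graded free $k[t]$--module generated in degree zero,
because $\lambda$ acts trivially on $E_{x_0}$. So $v\mapsto\lim\lambda(t)v$ is a
linear isomorphism $E_x\to E_{x_0}$ compatible with $\kappa$. Every orbit in
$E|_{Gx_0}$ maps bijectively to $Gx_0$. These orbits have equal dimension, so
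they are closed, and $\kappa$ is injective on $E_{x_0}$. Consequently, for
$x,y\in N(k)$ with the same image in $Y$, the set
\begin{equation}\label{e1}
\{(v,w)\in E_x\times E_y\,\mid\,\kappa(v)=\kappa(w)\}
\end{equation}
is the graph of a linear isomorphism $\tau_{x,y}$. Clearly
$\tau_{y,z}\tau_{x,y}=\tau_{x,z}$ and $\tau_{x,gx}=g$.

Let $R$ be a reduced irreducible component of $N\times_YN$. At its geometric
generic point, the construction of $\tau$ uses two cocharacters and an element
of $G$ joining the two limits. These are defined over a finite extension of
$k(R)$ that does not depend on $E$. Let $R'$ be the normalization of $R$ in this
extension. The graph of $\tau$ is a rational section over $R'$ of a Grassmann
bundle of $\pr_1^*E\oplus\pr_2^*E$. A closed point of its closure is a subspace
contained in \eqref{e1}, hence equal to it. The closure is therefore finite and
birational over $R'$, so it is a section. Thus $\tau$ is regular on $R'$.

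Apply Lemma \ref{lem3} to $\bigsqcup R'\to N\times_YN$. A fixed Frobenius
pullback of $\tau$ then comes from an isomorphism on $N\times_YN$. It satisfies
the cocycle condition modulo the nilradical of $N\times_YN\times_YN$, and a
further fixed power of Frobenius kills that ideal.
\end{proof}

\begin{lemma}\label{lem5}
There is an integer $n$ such that $F^{n*}E$ descends for every admissible $E$.
\end{lemma}

\begin{proof}
We use induction on $\dim Y$, the case of empty $Y$ being trivial. We shall
replace $E$ several times by a Frobenius pullback, each time with an exponent
independent of $E$.

By \cite[Th\'eor\`eme 5.2.2]{RG} there is a blow-up $Y'\to Y$, with nowhere
dense center $Y_1$, such that the strict transform $N'$ of $N$ is flat over
$Y'$. The scheme $N'$ is reduced, and it is closed and $G$--stable in
$N\times Y'$. Its image in $Y'$ is thus closed as well as dense, so $N'\to Y'$
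is faithfully flat. By Lemma \ref{lem4} we may assume that $E|_{N'}$ is
equivariantly the pullback of a bundle $V'$ on $Y'$. In particular $E$ descends
over $Y\setminus Y_1$.

Let $D\subset Y'$ be the exceptional Cartier divisor. Choose $c\geq 1$ with
$H^1(D,\cO_D(-iD))=0$ for all $i\geq c$. Let $N_1\subset N$ and
$N_1'\subset N'$ be the reduced inverse images of $Y_1$. The morphisms
$N_1\git G\to Y_1$ and $N_1'\git G\to cD$ are finite and bijective. By induction
we may assume that $E|_{N_1}$ descends. Given $y\in Y_1(k)$, shrink $Y$ to an
affine neighborhood of $y$ over which $E|_{N_1}$ has an invariant frame $s$.
This shrinking affects neither $c$ nor the exponents in Lemma \ref{lem3}.

The frame $s$ gives a frame of the pullback of $V'$ to $N_1'\git G$. By Lemma
\ref{lem3} we may assume that it agrees at closed points with a frame of
$V'|_{cD}$. By the choice of $c$, this frame lifts successively to every $iD$
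with $i\geq c$. By the theorem on formal functions it is the restriction of a
tuple $s'$ of global sections of $V'$.

Now $s'$ and $s$ define invariant sections over $N'\sqcup N_1$ whose values are
constant on the fibers of the proper surjection $N'\sqcup N_1\to N$. A last use
of Lemma \ref{lem3} yields sections over $N$. They are invariant because $N$ is
reduced, and they form a frame along the fiber over $y$.
\end{proof}

\begin{theorem}\label{thm3}
For every $G$--pair there is an integer $n$ such that $F^{n*}E$ lies in the
essential image of $r^*$ for all $E\in\cC(M)$. The kernels of $h^S$ and $h^N$
are killed by the $n$--th power of Frobenius.
\end{theorem}

\begin{proof}
Cover $X$ by finitely many affine open subsets, and apply Lemma \ref{lem2},
Lemma \ref{lem5} and Proposition \ref{prop2}. This gives the first assertion.
The representation attached to $F^{n*}E$ is obtained from that attached to $E$
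by raising the matrix coefficients to the power $p^n$, and it is trivial on
$\ker h^S$. Hence $a^{p^n}=0$ for all $a$ in the augmentation ideal of
$\ker h^S$. The same follows for $\ker h^N$ from Corollary \ref{cor1}.
\end{proof}

\section{Some actions of ${\rm PGL}_2$}

We shall identify quotients by the following observation. Suppose that a
nonempty open subset $M^\circ\subset M$ is a union of nonvanishing loci of
invariant sections of positive powers of $\cL$. Then $M^\circ\git G$ is open in
the variety $M\git G$, with inverse image $M^\circ$. Therefore
\begin{equation}\label{e2}
M^\circ\git G\ \text{ complete}\quad\Longrightarrow\quad M^\circ=M^{ss}\, .
\end{equation}

In this section $G={\rm PGL}_2$, and $q>1$ is a power of $p$. For a matrix $a$,
let $a^{(q)}$ be the matrix of $q$--th powers of its entries. Write the points of
$\PP^5\times\PP^1$ as pairs $(a,b)$, with $a$ a $2\times 3$ matrix and $b$ a row
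vector of length two. Let $G$ act by
$$
g\cdot(a,b)\,=\,(ga,\ b\,(g^{(q)})^{-1})\, ,
$$
and let $T=\Gm^2$ act by multiplying the columns of $a$ by $1,t_1,t_2$. The
vector
$$
v\,=\,(v_0,v_1,v_2)\,:=\,b\,a^{(q)}
$$
defines a $G$--invariant rational map to $\PP^2$, and $T$ multiplies its entries
by $1,t_1^q,t_2^q$. Let $\Sigma$ be the zero set of $v$.

\begin{lemma}\label{lem6}
There is a $G\times T$--equivariant birational morphism
$\sigma_0: M_0\to\PP^5\times\PP^1$, with $M_0$ smooth and projective, which is an
isomorphism outside $\Sigma$ and on which $v$ defines a morphism
$f_0: M_0\to\PP^2$. Moreover, $\sigma_0^{-1}(\Sigma)$ is the support of an
effective $f_0$--ample divisor $\Delta_0$.
\end{lemma}

\begin{proof}
The group $G\times{\rm GL}_3$ preserves the ideal of $v$ and acts transitively
on $\Sigma$. So we may compute in the chart
\begin{equation}\label{e3}
a\,=\,\begin{pmatrix} s& sy_1+z_1& sy_2+z_2\\ 1& y_1& y_2\end{pmatrix}\, ,
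\qquad b\,=\,(1,\ u-s^q)\, .
\end{equation}
Here $v=(u,\ uy_1^q+z_1^q,\ uy_2^q+z_2^q)$, and its ideal is $(u,z_1^q,z_2^q)$.
We repeatedly blow up the reduced locus where this ideal is not principal.

The first center is $u=z_1=z_2=0$. The ideal becomes principal in the
$u$--chart. In the $z_1$--chart it becomes $z_1\cdot(u_1,z_1^{q-1})$ with
$u=z_1u_1$, and the $z_2$--chart is symmetric. If the ideal is
$z_1^j\cdot(u_j,z_1^{q-j})$ with $j<q$, the next center is $u_j=z_1=0$. The ideal
then becomes principal in one chart and $z_1^{j+1}\cdot(u_{j+1},z_1^{q-j-1})$ in
the other. So after $q$ blow-ups with smooth invariant centers we obtain $M_0$,
and
$$
\sigma_0^*\cO(q,1)\,=\,f_0^*\cO(1)\otimes\cO(D)
$$
for an effective divisor $D$ with support $\sigma_0^{-1}(\Sigma)$. Choose a
$\sigma_0$--ample divisor $D'$ supported in this set, and take $\Delta_0=mD+D'$
with $m$ large.
\end{proof}

The divisor $\Delta_0$ is stable under the connected group $G\times T$. Let $Z$
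be the scheme-theoretic fiber of $f_0$ over $(1:1:1)$, and put
$Z^\circ=Z\setminus\Delta_0$. The stabilizer of $(1:1:1)$ in $T$ is
$\Lambda=\mu_q^2$. Writing $U=T/\Lambda\subset\PP^2$ for the open orbit, we have
\begin{equation}\label{e4}
f_0^{-1}(U)\,=\,(T\times Z)/\Lambda\, .
\end{equation}

\begin{lemma}\label{lem7}
The scheme $Z^\circ$ is affine, and $k[Z^\circ]^G=H^0(Z,\cO_Z)=k$.
\end{lemma}

\begin{proof}
The variety $N=(T\times Z^\circ)/\Lambda$ is the affine open subset
$v_0v_1v_2\neq 0$ of $\PP^5\times\PP^1$, and $Z^\circ$ is a fiber of $N\to U$.
Given a closed point of $N$, move $b$ to $(1,0)$. The first row of $a$ is then
determined up to a scalar by the image in $U$, and the diagonal torus of $G$
contracts the second row to zero. Hence any $\varphi\in k[N]^G$ is constant on
the closed points of each fiber. So $\varphi$ is purely inseparable over
$$
K\,=\,k(U)\,=\,k(w_1,w_2)\, ,\qquad w_i\,=\,v_i/v_0\,=\,y_i^q+z_i^q/u\, .
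$$
If $\varphi\notin K$, then $\psi=\varphi^{p^j}$ lies in $K\setminus K^p$ for some
$j\geq 1$. On $N$ we have $d\psi=0$ and $dw_i=z_i^q\,d(1/u)$. Therefore
$$
z_1^q\,\partial\psi/\partial w_1+z_2^q\,\partial\psi/\partial w_2\,=\,0\, .
$$
The two derivatives are not both zero, and $w_1,w_2,z_1,z_2$ are algebraically
independent. This is a contradiction, so $\varphi\in K$. Since $N\to U$ is
surjective and $U$ is normal, we get $k[N]^G=k[U]$.

The ring of functions on $f_0^{-1}(U)$ is a subring of $k[N]$ finite over
$k[U]$. The connected group $G$ acts trivially on it, so it also equals $k[U]$.
Flat base change along $T\to U$ gives both equalities.
\end{proof}

We now replace $T$ in \eqref{e4} by an abelian variety. This is the device used
by Bombieri and Mumford to construct quasi-hyperelliptic surfaces \cite{BM}.

\begin{proposition}\label{prop3}
Let $\iota:\Lambda\to A$ be a homomorphism to an abelian variety such that the
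action $\lambda\cdot(\alpha,z)=(\alpha-\iota(\lambda),\lambda z)$ on $A\times Z$
is free. Then
$$
M\,:=\,(A\times Z)/\Lambda
$$
is a smooth projective $G$--variety of dimension $\dim A+4$. For a suitable
$\cL$ we have $M^{ss}=(A\times Z^\circ)/\Lambda$ and
$M\git G=A/\iota(\Lambda)$.
\end{proposition}

\begin{proof}
The scheme $(A\times T\times Z)/\Lambda$ is an $A$--torsor over the smooth
variety \eqref{e4} and a $T$--torsor over $M$. So the projective scheme $M$ is
smooth and irreducible of the stated dimension.

Put $X=A/\iota(\Lambda)$, and let $f: M\to X$ be the projection. As $\Delta_0$
is $T$--stable, it cuts out an ample Cartier divisor $\Delta_Z$ on $Z$. The
$G$--stable divisor $\Delta=(A\times\Delta_Z)/\Lambda$ is $f$--ample. Choose a
very ample line bundle $H$ on $X$ such that $\cL=\cO(\Delta)\otimes f^*H$ is
ample. The sections of $H$ give invariant sections of $\cL$, and the union of
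their nonvanishing loci is $M\setminus\Delta$. By Lemma \ref{lem7} the quotient
of this open subset is $X$. Now apply \eqref{e2}.
\end{proof}

\begin{remark}
For $p\geq 3$ this already gives a fivefold with a torsion line bundle that does
not come from the quotient. Take $q=p$, an ordinary elliptic curve $A$, and
$\iota(t_1,t_2)=t_1^2t_2^{-1}\in\mu_p\subset A$. To see that the action is free,
we must check that $\ker\iota\cong\mu_p$ fixes no closed point of $Z$. This
group acts on the columns of $a$ with three distinct weights, so at a fixed
point $a$ has only one nonzero column. Being in $Z$, such a point lies over
$\Sigma$. After permuting the columns and translating by $G$, it lies over the
origin of the chart \eqref{e3}. There $w_1=w_2=1$, so both $z_i^q/u$ are units.
By normality $z_2/z_1$ is a unit. But an eigenfunction of nonzero weight
vanishes at a fixed point.

So Proposition \ref{prop3} applies. By Lemma \ref{lem7}, the characters of
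$\Lambda$ give an injection $({\mathbb Z}/p)^2\to{\rm Pic}(M)$. The elliptic
curve $M\git G$ has only $p$ line bundles of order dividing $p$.
\end{remark}

From now on $A$ is an ordinary abelian surface, $\iota$ is an embedding, and
$X=A/\Lambda$. Let $T$ act on a second plane by multiplying its coordinates
$x_0,x_1,x_2$ by $1,t_1^{-1},t_2^{-1}$. Define
$$
C\,:=\,\{(x_0+x_1+x_2)^q=0\}\,\subset\,\PP^2\, ,\qquad
Q\,:=\,(A\times C)/\Lambda\, .
$$
Note that $H^0(C,\cO_C)=k$, as for every plane curve. The scheme
$(T\times C)/\Lambda$ is open in the smooth hypersurface $\sum v_ix_i^q=0$ of
$\PP^2\times\PP^2$. (For $q=2$ this hypersurface is the wild conic bundle of
\cite{MS}.) The argument of Proposition \ref{prop3} shows that $Q$ is a smooth
projective threefold.

\begin{lemma}\label{lem8}
A dense open subset $M^*$ of $M$ is a Zariski locally trivial $G$--torsor over
$Q$, compatibly with the maps to $X$. Consequently $h^N$ is identified with
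$\pi^N(Q)\to\pi^N(X)$, and likewise for $h^S$.
\end{lemma}

\begin{proof}
Let $Z^*\subset Z^\circ$ be the open subscheme where $a$ has rank two. Over any
$k$--algebra, let $a$ have rank two with kernel $x$. A point $b$ with
$ba^{(q)}=(1:1:1)$ exists if and only if $\sum x_i^q=0$, and it is then unique.
So $Z^*$ parametrizes a point $x$ of $C$ together with an isomorphism
$\cO^3/x\to\cO^2$ up to scalars. It is thus the projective frame bundle of a
$\Lambda$--equivariant vector bundle of rank two on $C$. Hence
$M^*=(A\times Z^*)/\Lambda$ is the projective frame bundle of a vector bundle on
$Q$. The last assertion follows from Lemma \ref{lem1}.
\end{proof}

\begin{proposition}\label{prop4}
Let $G$ act on $M_1=M\times\PP^1$, the new coordinate $c$ transforming like $b$.
There is an ample linearized line bundle for which $G(k)$ acts freely on
$M_1^{ss}(k)$, and for which $h^S$ and $h^N$ have the same kernels as for $M$.
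\end{proposition}

\begin{proof}
The three entries of
$$
\omega\,:=\,v_0^{-1}\det(b,c)\ c\,a^{(q)}
$$
are $G\times\Lambda$--invariant sections of $\cO_{\PP^1}(2)$ on
$Z^\circ\times\PP^1$. For large $m$ they define invariant sections of
$\cO(m\Delta)\boxtimes\cO(2)$ on $M_1$ vanishing along $\Delta\times\PP^1$. Use
the line bundle $\cL^m\boxtimes\cO(2)$, and let $M_1^\circ$ be the locus
$\omega\neq 0$. The morphism $(f,\omega): M_1^\circ\to X\times\PP^2$ is affine
and surjective. Moving $b,c$ to $(1,0),(0,1)$, we see that $G(k)$ acts simply
transitively on the closed points of each fiber. So the normal variety
$X_1=M_1^\circ\git G$ maps bijectively to $X\times\PP^2$. By Zariski's main
theorem it is the normalization of $X\times\PP^2$ in a purely inseparable
extension. In particular it is finite over $X\times\PP^2$, and \eqref{e2} gives
$M_1^\circ=M_1^{ss}$.

Let $Q_1\subset Q\times\PP^2$ be the $\PP^1$--bundle $\sum\omega_ix_i^q=0$ over
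$Q$. The map $c\mapsto ca^{(q)}$ identifies $M^*\times\PP^1$ with the
$G$--torsor $M^*\times_QQ_1$ over $Q_1$. So $M_1\dasharrow X_1$ factors through
a rational map $Q_1\dasharrow X_1$ over $X\times\PP^2$. This is a morphism,
because $Q_1$ is normal and $X_1$ is finite over $X\times\PP^2$. Its restriction
to the section $\omega=(1:1:1)$ of $Q_1\to Q$ lands in a scheme finite over $X$.
Since $H^0(C,\cO_C)=k$, that restriction factors through $Q\to X$.

Take $V\in\cC(X_1)$. By Lemma \ref{lem1}, its pullback to $Q_1$ comes from a
bundle on $Q$, namely its restriction to this section. So it comes from
$\cC(X)$. As $X_1$ also maps to $X$, the categories $\cC(X_1)$ and $\cC(X)$
have the same essential image in $\cC(M_1)\simeq\cC(M)$. Hence the kernels of
$h^S$ agree, and so do those of $h^N$ by Corollary \ref{cor1}.
\end{proof}

\section{Quotients of the kernel}

Let $\Gamma$ be a nontrivial finite connected group scheme. By
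\cite[Theorem 14.4]{Wa},
$$
k[\Gamma]\,=\,k[Y_1,\dots,Y_n]/(Y_1^{p^{e_1}},\dots,Y_n^{p^{e_n}})
$$
with all $e_i\geq 1$. Choose $q$ such that $q\geq 2np^{e_i}$ for all $i$.

\begin{lemma}\label{lem9}
There is a $\Gamma$--torsor $P$ on $C$, trivial on $C_{\rm red}$, such that
$H^0(C,\,P\times^\Gamma V)=V^\Gamma$ for every finite dimensional representation
$V$ of $\Gamma$.
\end{lemma}

\begin{proof}
Put $\ell=x_0+x_1+x_2$, and cover $C$ by $C_1=\{x_1\neq 0\}$ and
$C_2=\{x_2\neq 0\}$. The algebra $k[C_1\cap C_2]$ has the basis
$$
m_{i,j}\,=\,\ell^{i+j}x_1^{-i}x_2^{-j}\, ,\qquad i,j\in{\mathbb Z}\, ,\quad
0\leq i+j<q\, ,
$$
and it is graded by $i+j$. The subalgebras $k[C_1]$ and $k[C_2]$ are spanned by
the monomials with $j\leq 0$ and $i\leq 0$ respectively. Let $J$ be the span of
those with $i,j>0$. In each positive degree, $k[C_1\cap C_2]$ is the direct sum
of these three subspaces.

Define $\gamma\in\Gamma(k\oplus J)$ by sending $Y_i$ to the monomial of degree
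$q/p^{e_i}$ with first index $n+i-1$. We claim that $\gamma$ lies in no proper
subgroup scheme. Let $d_j(\Gamma)$ be the minimal number of generators of the
$k$--algebra of $p^j$--th powers in $k[\Gamma]$. Then
$d_j(\Gamma)=\#\{i\mid e_i>j\}$, so $\log_p|\Gamma|=\sum_{j\geq 0}d_j(\Gamma)$.
The same formula holds for any subgroup scheme $\Gamma'$. The monomials
$\gamma(Y_i)^{p^j}$ with $e_i>j$ are nonzero and have distinct first indices in
$[np^j,2np^j)$. A nonzero product of two or more of them has first index at
least $2np^j$. So the algebra they generate needs $d_j(\Gamma)$ generators. If
$\gamma$ lies in $\Gamma'$, it follows that $d_j(\Gamma')\geq d_j(\Gamma)$ for
all $j$. Hence $\Gamma'=\Gamma$, as claimed.

Let $P$ be the torsor with transition function $\gamma$. It is trivial on
$C_{\rm red}$. A section of $P\times^\Gamma V$ is a pair
$s_i\in V\otimes k[C_i]$ with $s_1=\gamma s_2$. The degree zero parts of $s_1$
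and $s_2$ are the same constant $s\in V$, and
$$
(s_1-s)-(s_2-s)-(\gamma-1)s\,=\,(\gamma-1)(s_2-s)\, .
$$
Suppose that some term on the left is nonzero, and take the least degree in
which this happens. The right side vanishes in that degree, which contradicts
the direct sum decomposition. So $s_1=s_2=s$ and $\gamma s=s$. By the claim, the
stabilizer of $s$ is $\Gamma$.
\end{proof}

\begin{proposition}\label{prop5}
The group scheme $\Gamma$ is a quotient of $K:=\ker(\pi^N(Q)\to\pi^N(X))$.
\end{proposition}

\begin{proof}
Put $\Pi=\pi^N(Q)$. By Lemma \ref{lem8} and Corollary \ref{cor1} we have
$\Pi/K=\pi^N(X)$. The $\Lambda$--torsor $\rho: A\times C\to Q$ defines a
homomorphism $\Pi\to\Lambda$, which is faithfully flat because
$H^0(A\times C,\cO)=k$. Its kernel $\Pi'$ contains $K$, since $\rho$ is pulled
back from $A\to X$. Induction identifies the tensor category of representations
of $\Pi'$ with that of $k[\Lambda]$--modules in the representations of $\Pi$.
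These are the coherent sheaves $\cW$ on $A\times C$ for which $\rho_*\cW$ is
essentially finite. (Such covers are studied in general in \cite{ABETZ}.)

For a representation $V$ of $\Gamma$, let $\cW_V$ be the pullback of
$P\times^\Gamma V$ to $A\times C$. We check that $\rho_*\cW_V$ is essentially
finite. By flat base change, $\rho^*\rho_*\cW_V$ comes from the bundle on $C$
obtained by pulling $P\times^\Gamma V$ back along the action
$\Lambda\times C\to C$ and pushing forward along the projection. As $k[\Lambda]$
is local, this bundle is an iterated extension of copies of $P\times^\Gamma V$.
It is therefore trivial on $C_{\rm red}=\PP^1$. A power of the Frobenius of $Q$
factors through the finite bijective morphism $A\times C_{\rm red}\to Q$, so it
trivializes $\rho_*\cW_V$. Thus $\rho_*\cW_V$ is numerically flat with finite
monodromy group scheme, as required.

The tensor functor $V\mapsto\cW_V$ now defines a homomorphism $\Pi'\to\Gamma$.
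By Lemma \ref{lem9},
$$
V^{\Pi'}\,=\,H^0(A\times C,\,\cW_V)\,=\,V^\Gamma\, .
$$
Taking $V=k[\Gamma]$ shows that this homomorphism is faithfully flat. So the
image $\Gamma_1$ of $K$ is normal in $\Gamma$.

Finally, take $V=k[\Gamma/\Gamma_1]$. The group scheme $K$ acts trivially on
$V$. Being normal in $\Pi$, it acts trivially on the induced representation too.
Hence $\rho_*\cW_V$ is pulled back from $X$. The bundle $\cW_V$ is a quotient of
$\rho^*\rho_*\cW_V$, so it is globally generated on $\{0\}\times C$. Lemma
\ref{lem9} gives $\dim V\leq\dim V^\Gamma=1$. Therefore $\Gamma_1=\Gamma$.
\end{proof}

It remains to pass from ${\rm PGL}_2$ to other groups.

\begin{lemma}\label{lem10}
Let $G$ be a connected reductive group that is not a torus. For every
${\rm PGL}_2$--pair there is a $G$--pair with the same quotient and the same
homomorphisms $h^S$ and $h^N$. If all semistable points of the first have finite
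stabilizers, the same is true for the second.
\end{lemma}

\begin{proof}
Let $(M,\cL)$ be the given pair, with quotient $X$. Choose opposite parabolic
subgroups $P^+,P^-$ of $G$ whose common Levi subgroup $L$ has semisimple rank
one. There is an isogeny $L\to{\rm PGL}_2\times\Gm^d$, through which $L$ acts on
$M_L=M\times(\PP^1)^d$. Let $\cL_L$ be the product of $\cL$ with the line bundle
of the toric boundary. By \eqref{e2}, we have $M_L^{ss}=M^{ss}\times\Gm^d$, with
quotient $X$.

Let $P^+$ act on $M_L$ through $L$, and put
$$
\widetilde M\,:=\,(G\times^{P^+}M_L)\times G/P^-\, .
$$
The open orbit $G/L$ in the flag variety $G/P^+\times G/P^-$ is affine, so its
complement is an ample divisor $D$. The inverse image of this orbit in
$\widetilde M$ is $G\times^LM_L$. Choose finitely many invariant sections of a
power of $\cL_L$ whose nonvanishing loci cover $M_L^{ss}$. That power induces a
$G$--linearized line bundle on $\widetilde M$, ample relative to the flag
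variety. After a twist by a large multiple of $D$ it is ample, and the chosen
sections extend to $G$--invariant sections vanishing over $D$. By \eqref{e2}, we
have $\widetilde M^{ss}=G\times^LM_L^{ss}$, with quotient $X$. Its stabilizers
are conjugate to those of $L$ on $M_L^{ss}$.

The map $G\to G/L$ has a section over a dense open affine space. This gives a
dominant rational map $\widetilde M\dasharrow M$ over $X$ with purely
transcendental field extension. Lemma \ref{lem1} completes the proof.
\end{proof}

Combining Propositions \ref{prop3}, \ref{prop4} and \ref{prop5} with Lemmas
\ref{lem8} and \ref{lem10} and Corollary \ref{cor1}, we obtain:

\begin{theorem}\label{thm4}
Let $p>0$, and suppose that $G$ is not a torus. Every finite connected group
scheme is a quotient of $\ker h^N$, and hence of $\ker h^S$, for some $G$--pair
whose quotient is an abelian surface. The same holds for some $G$--pair all of
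whose semistable points have finite stabilizers.
\end{theorem}

Together with Theorems \ref{thm1} and \ref{thm3} and Corollary \ref{cor1}, this
proves Theorem \ref{thmA}.

\begin{remark}
For $G={\rm PGL}_2$ the two kinds of examples have dimensions six and seven,
whatever $p$ and $\Gamma$ are. So the bound in Theorem \ref{thmB}(2) cannot
depend only on $G$ and $\dim M$. In Proposition \ref{prop4} the reduced
stabilizers of semistable points are trivial, so the scheme structure of $G_x$
cannot be ignored in Theorem \ref{thmB}(1). Our examples do not decide whether
the cohomological hypothesis there can be dropped when all stabilizers are
smooth.
\end{remark}

\end{document}
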